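\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{A spin system amorphous to any prescribed order, with an infinite cascade of ordering transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{A spin system amorphous to any prescribed order}
\institute{}

\pacs{75.10.Hk}{Classical spin models}
\pacs{61.43.Fs}{Structure of glasses}
\pacs{05.50.+q}{Lattice theory and statistics}

\abstract{
For every $k$ we construct a translation-invariant nearest-neighbor Hamiltonian on the square lattice, with finitely many states per site, whose Ising spins are exactly independent and unbiased on any $k$ rows. This holds in every ground state and in every Gibbs state, so all spin correlations of order at most $k$ vanish at all temperatures. The ground states are nevertheless perfectly ordered, with a patch entropy that grows only as the perimeter. We prove that the order develops through an infinite sequence of first-order transitions at temperatures $T_n\sim \mathrm{const}\cdot 2^{-n}$, each of which doubles the period, and we determine all periodic Gibbs states at low temperature. The same phase diagram holds for a Hamiltonian whose ground states carry the two-dimensional Rudin-Shapiro configuration of Wolff and Levine.}

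\begin{document}

\maketitle

How much do correlation functions reveal about order in a solid? Kurchan and Levine~\cite{KL} proposed a criterion that does not use them. A configuration is ordered if its patch entropy $S(L)$, the entropy of the frequency distribution of its $L\times L$ patches, is subextensive. Wolff and Levine~\cite{WL} showed that local interactions can produce such order with no trace in the pair correlation. They enforced a two-dimensional Rudin-Shapiro configuration~\cite{Frank} by Mozes' matching rules~\cite{Mozes}. From simulations they also predicted that their system orders through transitions on ever larger scales.

Two questions remain. The first concerns higher correlations, since four-point functions do detect Rudin-Shapiro order~\cite{WL,Mazac}. Zero-entropy processes in which any $k$ variables are independent are known~\cite{Flaminio}, but they do not come with a Hamiltonian. Parity rules of Ledrappier's type~\cite{Ledrappier} can suppress correlations in a typical ground state, but they also admit the fully magnetized one.

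The second question is whether an infinite sequence of transitions really occurs. Mi\c{e}kisz~\cite{Miekisz} proved that a model based on Robinson's tiles has Gibbs states of arbitrarily long period as $T\to0$. This does not show that the period is finite at any given temperature. For other limit-periodic tilings the evidence consists of simulations and scaling arguments~\cite{BS,Marcoux}. Prescribed sequences of transitions have been realized with one-dimensional potentials of infinite range~\cite{KQW}. A different scenario, aperiodic order at $T>0$, has been established in four dimensions~\cite{MT}.

In this Letter we answer both questions with one explicit family of nearest-neighbor Hamiltonians. Theorem~1 shows that, for any given $k$, perfect order is compatible with the vanishing of every spin correlation supported on at most $k$ rows, in all ground states and at all temperatures. No finite order of correlation therefore suffices to recognize an ordered ground state. One cannot remove all orders at once, since the spins would then be independent and $S(L)$ extensive. Theorem~2 gives the low-temperature phase diagram, an infinite cascade of first-order period doublings at explicit temperatures. It covers a Hamiltonian for the spin configuration of Ref.~\cite{WL}, although not the particular tile set simulated there.

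We begin with the spin configuration. It combines two classical facts about polynomials: their equidistribution modulo one~\cite{Weyl,Furstenberg}, and the independence of their values when the coefficients are random~\cite{Joffe}. Fix an irrational number $u_0$ and let $k$ numbers evolve from row to row by
\begin{equation}\label{eq:rec}
u_i(y+1)=u_i(y)+u_{i-1}(y) \pmod 1,
\end{equation}
where $1\le i\le k$. The solution, for all integers $y$, is
\begin{equation}\label{eq:poly}
u_i(y)=\sum_{r=0}^{i}\binom{y}{r}u_{i-r}(0) \pmod 1 .
\end{equation}
The spins in row $y$ will be the binary digits of $u_k(y)$.

Suppose that $U=(u_1(0),\dots,u_k(0))$ is uniform on the torus $\mathbb{T}^k$. For distinct $y_1,\dots,y_k$, the integer matrix $\binom{y_j}{r}$, $0\le r<k$, has a nonzero determinant of Vandermonde type, so it preserves the uniform measure. Hence $u_k(y_1),\dots,u_k(y_k)$ are independent and uniform, and all their digits are independent fair bits. We shall carry out Eq.~\eqref{eq:rec} with tiles that pass carries, an idea used by Kari~\cite{Kari}. A hierarchical tiling will supply the irrational number, and will also produce the transitions.

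\section{Hierarchical Tiling}
Our \emph{skeleton} tiles are a variant of Robinson's~\cite{Robinson} in which the hierarchy may stop at any level. Each side of a tile carries a mark. A mark is either blank, or an arrow perpendicular to that side with a label in $\{0,1\}^2\cup\{*\}$.

A \emph{cross} has four outgoing arrows with a common label. A \emph{junction} has four blank sides. A \emph{vertical arm} has the same mark on its north and south sides, so that this mark passes straight through. It has incoming arrows on its west and east sides, whose labels are, in this order, one of the following:
\begin{itemize}
\item[(i)] $(0,b)$ and $(1,b)$. The through mark must then be an arrow, pointing south if $b=0$ and north if $b=1$.
\item[(ii)] $(1,b)$ and $(0,b)$. The through mark is arbitrary.
\item[(iii)] $*$ and $*$. The through mark must be blank.
\end{itemize}
\emph{Horizontal arms} are the mirror images of these in the diagonal $x=y$, with the two components of each label interchanged. Every tile also carries a parity in $\{0,1\}^2$, and only crosses may have parity $(1,1)$. Two neighbors match if their marks on the common side agree and their parities differ by their displacement modulo 2.

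Write $x_j$ for the $j$th binary digit of $x$, using the 2-adic expansion if $x<0$. The \emph{level} $v(x)$ of column $x$ is the position of its lowest nonzero digit, and likewise for rows. For $n\ge1$ define a tiling $X_n$ of period $2^n$ as follows. The parity at $(x,y)$ is $(x_0,y_0)$. There is a cross wherever $v(x)=v(y)=j<n$, and its arrows extend $2^j$ steps. Its label is $(x_{j+1},y_{j+1})$ if $j<n-1$, and $*$ if $j=n-1$. Rows and columns of level at least $n$ are blank and meet at junctions.

This tiling is legal. Indeed, let $v(x)>v(y)=j$. If $j<n-1$, the site is a vertical arm of type (i) when $v(x)=j+1$ and of type (ii) otherwise. If $j=n-1$, it is of type (iii).

For a square $Q$, let $cQ$ be the concentric square $c$ times as wide. Call $Q$ \emph{clean} if $7Q$ contains no mismatch. Below, $C$ denotes absolute constants.

\textbf{Lemma.} \emph{Let $Q$ be a clean square of side $s=2^N$. Then either (a) the skeleton agrees on $3Q$ with a translate of some $X_m$, $1\le m\le N$, or (b) all blank marks of $Q$ lie along one row and one column. At most $Cs^2$ patterns can occur on $Q$.}

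\emph{Proof.} Choose the origin so that the parities equal the coordinates modulo 2. The odd-odd sites are then crosses. A site between two of them receives opposite incoming arrows, so it is an arm. By (i)--(iii), either all these crosses have label $*$, or the first component alternates along rows and the second along columns, the other component staying fixed.

In the first case the arms pass blank marks and the tiling is $X_1$. In the second case an even shift of the origin makes the labels $(x_1,y_1)$. The arms transmit marks between the even-even sites, so these sites form a correctly matched array of twice the spacing. By (i), the sites congruent to $(2,2)$ modulo 4 have four outgoing arrows and are crosses. The argument can therefore be repeated on the new array. Round $j=0,\dots,N-1$ loses a margin of at most $2^{j+1}$, so all conclusions hold on $3Q$.

If some round finds the label $*$, we are in case (a), which allows at most $\sum_{m\le N}4^m$ patterns. Otherwise all lines of level below $N$ carry arrows, determined by the origin modulo $2s$. One row and one column of $Q$ remain, and their marks can change only where they cross. This gives (b), with at most $4s^2\cdot11^4$ patterns. $\square$

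In a tiling of the plane without mismatches or junctions, the rounds never stop. The successive origins define a pair $z$ of 2-adic integers such that, in the coordinates $(x,y)+z$, every cross of finite level $j$ has label $(x_{j+1},y_{j+1})$. A translation adds its vector to $z$, so such a tiling has no period. Under any translation-invariant measure on these tilings, $z$ is uniformly distributed. Almost surely, then, all lines have finite level, no mark is blank, and $z$ determines the skeleton.

\section{Matching Rules}
We now let the tiles compute. The state of a site consists of a skeleton tile, a west input and a south input, the inputs being taken from an alphabet of $q\ge2$ letters. An \emph{automaton} assigns to each state an east output and a north output in the same alphabet, and a spin $\sigma=\pm1$.

Each input is required to equal the facing output of the neighboring site, unless it is \emph{released}. The west input of a site is released if the north mark of that site is blank. The south input is released if the east mark is blank. Blank lines thus cut the computation, and in $X_n$ they cut it into independent cells of side $2^n$. The Hamiltonian is
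\begin{equation}\label{eq:H}
\mathcal H=J\,(n_{\rm mis}+n_{\rm in})+\epsilon\, n_{\rm jun},\qquad J\ge4000\,\epsilon>0 .
\end{equation}
Here $n_{\rm mis}$ counts skeleton mismatches, $n_{\rm in}$ counts violated input requirements, and $n_{\rm jun}$ counts junctions. This is a generalized Potts model with finite, translation-invariant, nearest-neighbor couplings.

The ground states are the configurations of zero energy. They exist: take a limit of translates of $X_n$ in which the junctions recede to infinity, fill in the inputs of a large rectangle from its south-west corner, and pass to a subsequential limit. By the Lemma, an $L\times L$ patch of a ground state has at most $CL^2$ possible skeletons and at most one blank row and column. It has at most $4L$ inputs that are released or come from outside. Hence, for any automaton,
\begin{equation}\label{eq:count}
\#\{L\times L\text{ patches}\}\le CL^2q^{4L},
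\end{equation}
so the ground states are perfectly ordered. We shall use three automata.

\textbf{The Rudin-Shapiro automaton} ($q=2$). The four matrices $\mathcal P_n,\mathcal Q_n,\mathcal R_n,\mathcal S_n$ that generate the configuration of Ref.~\cite{WL} have entries
\begin{equation}\label{eq:RS}
(-1)^{\sum_{j=0}^{n-1}(x_{j+1}y_j+y_{j+1}x_j)},
\end{equation}
with $(x_n,y_n)=(0,0),(1,0),(0,1),(1,1)$ respectively. If $v(x)=m<n$, the step from $x-1$ to $x$ flips the digits $x_0,\dots,x_m$. It changes the exponent by $y_0+y_m+y_{m+1}$ modulo 2. These three bits can be read from the tile at $(x,y)$: they are given by its parity, the direction of its north arrow, and the second component of that arrow's label. The sign change on a vertical step is read in the same way from the east arrow.

At a vertical arm, let $\sigma$ be the south input times the vertical sign change. At any other tile, let it be the west input times the horizontal sign change. (Take the sign to be $+1$ if the relevant mark is blank or labeled $*$.) Both outputs equal $\sigma$. Consider, in a ground state, an aligned cell of side $2^n$. Every site except its south-west corner takes its spin from a neighbor in the same cell. The cell therefore holds one of the four matrices~\eqref{eq:RS}, up to sign. As this is true for all $n$, the spins form the configuration of Ref.~\cite{WL}.

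\textbf{The adder} ($q=2^k$). The south input consists of digits $d_1,\dots,d_k$ and the west input of carries $c_1,\dots,c_k$, all in $\{0,1\}$. The north output $d'$ and the east output $c'$ are defined by
\begin{equation}\label{eq:add}
d_i'+2c_i'=d_i+d_{i-1}+c_i .
\end{equation}
Here $d_0$ is the first component of the label on the north side of the tile, or $0$ if there is no such component. The spin is $\sigma=(-1)^{d_k}$.

\textbf{The masked adder.} To keep the spins exactly independent at $T>0$, we add bits obeying linear rules. For each $i=1,\dots,k$, append a bit $r_{i,0}$ to the south input and bits $r_{i,1},\dots,r_{i,i}$ to the west input. The corresponding east outputs are $r_{i,0},\dots,r_{i,i-1}$, and the north output is $r_{i,i}$. Each bit is thus copied along a \emph{wire} that repeatedly takes $i$ steps east and one step north. The spin is
\begin{equation*}
\sigma=(-1)^{d_k+r_{1,0}+\dots+r_{k,0}} .
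\end{equation*}
We pad the south input with unused bits, whose north outputs are $0$, so that both alphabets have size $q=2^{k(k+3)/2}$.

\section{Correlations}
For a finite nonempty set $A$ of sites, let $\sigma_A=\prod_{(x,y)\in A}\sigma_{x,y}$. In a ground state, $\langle\sigma_A\rangle$ denotes the limit of the average over translations in growing squares. In a Gibbs state it denotes the expectation.

\textbf{Theorem 1.} \emph{Let $A$ meet at most $k$ rows.}

\emph{(a) For the masked adder, $\langle\sigma_A\rangle=0$ in every ground state, and in every Gibbs state at every $T>0$.}

\emph{(b) For the adder, all ground states have the same patch frequencies. They satisfy $\langle\sigma_A\rangle=0$ and}
\begin{equation}\label{eq:S}
S(L)=kL\ln2+O(\ln L).
\end{equation}

The vanishing of all these averages says that the spins on any $k$ rows are independent and unbiased. This alone forces $S(L)\ge kL\ln 2$ for $L\ge k$, so the leading term of Eq.~\eqref{eq:S} is the smallest possible.

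\emph{Proof of (b).} Any limit of spatial averages of a ground state is a translation-invariant measure on ground states. It suffices to show that there is only one such measure, and to compute with it. Given such a measure, define for $0\le i\le k$
\begin{equation*}
u_i(x,y)=\sum_{j\ge0}2^{-j-1}d_i(x-j,y).
\end{equation*}
Summing Eq.~\eqref{eq:add} with these weights gives, almost surely,
\begin{equation}\label{eq:carry}
u_i(x,y+1)=u_i(x,y)+u_{i-1}(x,y)-c_i(x+1,y),
\end{equation}
which implies Eq.~\eqref{eq:rec} for each $x$.

In the coordinates shifted by $z$, we have $d_0(x,y)=x_{v(x)+1}$, the paperfolding sequence. It depends only on $z$ and the column. It is not eventually periodic: if $p$ were an even period, adding $p$ to any $x$ of level $v(p)-1$ would preserve the level and flip this digit. Hence $u_0$ is irrational.

Put $U(x,y)=(u_1,\dots,u_k)(x,y)$. Let $\mathbf m\in\mathbb Z^k$ be nonzero, and let $\chi$ be a continuous character of the group of offsets $z$. Under a vertical translation by $y$, the phase of $\chi(z)e^{2\pi \mathrm{i}\,\mathbf m\cdot U(x,0)}$ is, by Eq.~\eqref{eq:poly}, $2\pi$ times a nonconstant polynomial in $y$ with irrational leading coefficient. By Weyl's theorem~\cite{Weyl} the average of this function over $y$ tends to zero. By invariance its expectation is zero. Thus $U(x,0)$ is uniform on $\mathbb T^k$ and independent of $z$.

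Almost surely, $z$ and $U(x,0)$ determine all digits and carries in the columns up to $x$, through Eqs.~\eqref{eq:poly} and \eqref{eq:carry}. Since $x$ is arbitrary, the measure is unique. The argument following Eq.~\eqref{eq:poly} now gives $\langle\sigma_A\rangle=0$.

For Eq.~\eqref{eq:S}, note that the patch $[1,L]\times[0,L-1]$ is determined by its skeleton, the $kL$ digits of its bottom row, and the carries $c_i(1,y)$. The skeleton has entropy $O(\ln L)$. Now specify $\lceil(k+2)\log_2(L+1)\rceil$ digits of each $u_i(0,0)$, $0\le i\le k$. By Eq.~\eqref{eq:poly} this gives all $u_i(0,y)$, $0\le y\le L$, modulo one and to accuracy $(L+1)^{-2}$. By Eq.~\eqref{eq:carry} it determines the carries, unless some $u_i(0,y)$ with $i\ge1$ is that close to an integer. The exception has probability $O(1/L)$, so the $kL$ carries have entropy $O(\ln L)$. $\square$

\emph{Proof of (a) for ground states.} Take any translation-invariant measure on ground states, with expectation $\mathbb E$. Its restriction to the skeleton and adder variables is the measure found in (b). Let $\theta_i$ be the translation by $(i,1)$. Then $\sigma_A=FG_1\cdots G_k$, where $F$ depends on the adder variables, $\mathbb E[F|z]=0$, and $G_i=\pm1$ is almost surely $\theta_i$-invariant.

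First we show that, for any bounded function $F_0$ of the skeleton and adder variables with $\mathbb E[F_0|z]=0$,
\begin{equation}\label{eq:mix}
\big\|\mathbb E[F_0\cdot\theta_i^hF_0\,|\,z]\big\|_1\to0\quad\text{as }h\to\infty .
\end{equation}
In $L^2$, $F_0$ is a limit of finite sums of terms $\phi(z)e^{2\pi \mathrm{i}\,\mathbf m\cdot U(x,0)}$ with a common $x$ and $\mathbf m\ne0$. Modulo one, $U(x,0)=2^{hi}U(x+hi,0)$. Also, $U(x+hi,h)$ equals $M^hU(x+hi,0)$ plus a function of $z$, where $M$ is a unipotent matrix. A term multiplied by the translate of another therefore has frequency $2^{hi}\mathbf m+(M^{\rm T})^h\mathbf m'$ in the uniform variable $U(x+hi,0)$. Since $M^h$ grows polynomially, this frequency is nonzero for large $h$, which proves Eq.~\eqref{eq:mix}.

Next we use van der Corput's averaging argument to show that
\begin{equation}\label{eq:vdc}
|\mathbb E[FG_1\cdots G_j]|\le\|\mathbb E[F|z]\|_1
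\end{equation}
for every bounded real $F$ depending on the skeleton and adder variables, and all $\theta_i$-invariant $G_i=\pm1$. This is clear for $j=0$. For the induction step, set $F_0=F-\mathbb E[F|z]$ and $\Phi=F_0G_1\cdots G_{j-1}$. Each $G_i\cdot\theta_j^hG_i$ is $\theta_i$-invariant, so the induction hypothesis and Eq.~\eqref{eq:mix} give $\mathbb E[\Phi\cdot\theta_j^h\Phi]\to0$. The averages of $\theta_j^h\Phi$ over $h$ then tend to zero in $L^2$. As $G_j$ is $\theta_j$-invariant, $\mathbb E[\Phi G_j]=0$, and Eq.~\eqref{eq:vdc} follows. Taking $j=k$ gives $\mathbb E[\sigma_A]=0$. $\square$

\emph{Proof of (a) for $T>0$.} Flipping all the bits of one wire is a symmetry of $\mathcal H$. It cannot be broken, by the bounded-energy argument of Ref.~\cite{BLP}. Indeed, flipping a finite segment changes the energy by at most $2J$. The flipped image of a Gibbs state $\mu$ is therefore at most $e^{2J/T}\mu$ on all local events. A Gibbs state that is absolutely continuous with respect to an extremal one equals it, and every Gibbs state is a mixture of extremal ones~\cite[Ch.~7]{Georgii}. So every Gibbs state is invariant under the flip.

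It remains to find a wire whose flip reverses $\sigma_A$. The bit $r_{i,0}$ at $(x,y)$ lies on the wire of family $i$ indexed by $x-iy$. For each row $y$ meeting $A$, let $A_y(t)=\sum_{x:(x,y)\in A}t^x$, with coefficients modulo 2. If no wire reversed $\sigma_A$, we would have
\begin{equation*}
\sum_yA_y(t)\,(t^{-y})^i=0,\qquad i=1,\dots,k .
\end{equation*}
The at most $k$ elements $t^{-y}$ of the field $\mathbb F_2(t)$ are distinct and nonzero. This Vandermonde system forces all $A_y=0$, a contradiction. $\square$

\section{Finite $T$ Behavior}
A cell of $X_n$ costs an energy $\epsilon$ for its junction and gains an entropy $2\cdot2^n\ln q$ from its released inputs. This suggests a free energy per site
\begin{equation*}
\epsilon\,4^{-n}-2T\,2^{-n}\ln q ,
\end{equation*}
whose minimizing period is of order $\epsilon/(T\ln q)$. Mi\c{e}kisz and Radin~\cite{MR} showed that favoring one kind of line destabilizes Robinson's tilings. Here the favoring is entropic, as it is for the periodic phases found numerically in Ref.~\cite{NHL}. We now show that this estimate gives the true phase diagram. By a \emph{phase} we mean an extreme point of the set of periodic Gibbs states, all periods being allowed.

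\textbf{Theorem 2.} \emph{For any automaton, there are temperatures $T_{n_0}>T_{n_0+1}>\cdots$ with}
\begin{equation}\label{eq:Tn}
\frac{\epsilon}{T_n}=\frac43\,2^n\ln q+O\big(q^{-2^{n-1}}\big)
\end{equation}
\emph{such that the following hold for $n>n_0$.}

\emph{(a) For $T_n<T<T_{n-1}$ there are exactly $4^n$ phases. They are translates of one another, have period lattice exactly $(2^n\mathbb Z)^2$, and have exponentially decaying connected correlations. In each of them the skeleton tile at any site agrees with a fixed translate of $X_n$ with probability at least $1-e^{-\epsilon/2T}$.}

\emph{(b) At $T_n$ there are exactly $4^n+4^{n+1}$ phases, of periods $2^n$ and $2^{n+1}$. The transition is first order, with latent heat per site $\frac34\epsilon\,4^{-n}+O(q^{-2^{n-1}})$.}

We use Pirogov-Sinai theory~\cite{PS} in the form due to Zahradn\'ik~\cite{Zahradnik,FV}. Its usual hypothesis, a fixed finite set of periodic ground states, fails here. Both the number of competing patterns and their periods diverge as $T\to0$. The main new estimate is a Peierls bound on a temperature-dependent scale (Step~2). Steps~3 and~4 adapt the standard arguments, with constants independent of the number of patterns. Throughout, $\beta=1/T$ is large in terms of $q$, $J$ and $\epsilon$.

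\textbf{Step 1}. \emph{Summing out the automaton.} In a rectangle with free boundary, sum over the inputs starting from the north-east corner, as for the space-time measure of a noisy cellular automaton~\cite{GKLM}. A released input contributes $q$. Any other interior input contributes $1+(q-1)e^{-\beta J}$, whatever the facing output. Up to a constant and boundary terms, the skeleton therefore has weight $e^{-\mathcal E}$, where
\begin{equation}\label{eq:eff}
\begin{split}
\mathcal E&=\beta J\,n_{\rm mis}+\beta\epsilon\, n_{\rm jun}-\lambda\, n_{\rm blank},\\
\lambda&=\ln q-\ln\big(1+(q-1)e^{-\beta J}\big),
\end{split}
\end{equation}
and $n_{\rm blank}$ counts blank north and east marks.

On a square, any Gibbs state of $\mathcal H$ differs from the free-boundary state by factors $e^{O(\text{perimeter})}$. The skeleton marginal of a periodic Gibbs state thus has zero relative entropy density with respect to the normalized weights $e^{-\mathcal E}$. By the variational principle~\cite[Ch.~15]{Georgii}, it is a Gibbs state of $\mathcal E$.

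Put $\xi=\beta\epsilon/\lambda$. The value of $\mathcal E$ per site in $X_m$ is
\begin{equation*}
g_m=\frac{\lambda}{\xi}\Big[\Big(\frac{\xi}{2^m}-1\Big)^2-1\Big].
\end{equation*}
Some $m$ has $\xi/2^m\in[2/3,4/3]$, so $g=\min_m g_m\le-8\lambda/(9\xi)$. From now on we subtract $g$ from the energy of every site.

Divide the lattice into \emph{blocks} of side $B=2^N$, where $4\xi\le B<8\xi$. The translates of $X_1,\dots,X_N$ will be called \emph{references}. A reference $a$ of level $m$, meaning a translate of $X_m$, has energy $e_a=B^2(g_m-g)\ge0$ per block, and $\min_ae_a=0$. Distinct references differ on every $B\times B$ square.

\textbf{Step 2}. \emph{The Peierls bound.} Blocks are adjacent if they share a side or a corner, and $|\cdot|$ counts blocks. A block is \emph{$a$-correct} if the skeleton agrees with $a$ on it and on its eight neighbors. It is \emph{bad} if it is correct for no reference. Adjacent correct blocks have the same reference.

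A \emph{contour} $\gamma$ is a finite connected component $\Gamma$ of the bad blocks, called its support, together with the tiles on it. In each component of the complement of $\Gamma$, the blocks adjacent to $\Gamma$ form a connected set, so they share one reference~\cite[Sec.~7.2]{FV}. Filling each component with its reference gives a configuration whose bad set is exactly $\Gamma$. We work in this configuration. Let $\mathcal E(\gamma)$ be the energy on $\Gamma$, and let $D$ be the number of mismatches, all of which lie in $\Gamma$.

Subdivide each block of $\Gamma$ dyadically, stopping at clean squares or at single sites. Call the resulting squares \emph{pieces}. For each side length at most $49D$ dyadic squares are not clean. Hence there are at most $196D$ pieces of each side $s<B$, and at least $|\Gamma|-49D$ clean blocks.

Leave aside the mismatch energy for the moment. A piece in case (a) of the Lemma contains whole periods of some $X_m$, so its energy is nonnegative. Any other piece has at most $2s$ blank north and east marks, so its energy is at least $-2\lambda s-gs^2\ge-2\lambda s$. A clean block of $\Gamma$ cannot be in case (a), because it is bad. Its energy is therefore at least
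\begin{equation*}
-2\lambda B+\frac{8\lambda B^2}{9\xi}\ge\lambda B .
\end{equation*}
The side lengths below $B$ sum to less than $B$, and $4\beta\epsilon\le\lambda B<8\beta\epsilon$. Consequently
\begin{equation*}
\begin{split}
\mathcal E(\gamma)&\ge\beta JD-392\lambda BD+\lambda B\,(|\Gamma|-49D)\\
&\ge\beta\epsilon\,(D+4|\Gamma|).
\end{split}
\end{equation*}

The set of mismatched bonds, chosen among at most $2B^2|\Gamma|$ bonds, determines the subdivision. There are at most $|\Gamma|+196ND$ pieces, each with at most $CB^2$ patterns. The sum of $e^{-\mathcal E(\gamma)}$ over contours with support $\Gamma$ is thus at most
\begin{equation*}
\big(CB^2e^{-4\beta\epsilon}\big)^{|\Gamma|}\Big[1+(CB^2)^{196N}e^{-\beta\epsilon}\Big]^{2B^2|\Gamma|}.
\end{equation*}
Since $B=O(\beta)$, we have $(CB^2)^{196N}=e^{O(\ln^2\beta)}$. With $\tau=2\beta\epsilon$ we obtain
\begin{equation}\label{eq:peierls}
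\sum_{\gamma\text{ with support }\Gamma}e^{-\mathcal E(\gamma)}\le e^{-(\tau+1)|\Gamma|}.
\end{equation}
Step~3 uses only the weaker bound $e^{-\tau|\Gamma|}$.

\textbf{Step 3}. \emph{Stable references.} Let $V(\Gamma)$ be the union of $\Gamma$ and the finite components $I$ of its complement. A contour is \emph{external} if it is not surrounded by another. For a finite set $\Lambda$ of blocks, let $\partial\Lambda$ consist of its blocks adjacent to the complement. Let $Z_a(\Lambda)$ be the partition function on $\Lambda$ of the configurations that equal $a$ outside $\Lambda$ and whose contours all satisfy $V(\Gamma)\subset\Lambda\setminus\partial\Lambda$. Let $\mu_{a,\Lambda}$ be the associated measure. Define
\begin{equation*}
\begin{split}
W_a(\Gamma)&=\sum_\gamma e^{-\mathcal E(\gamma)}\prod_IZ_{a(\gamma,I)}(I),\\
K_a(\Gamma)&=e^{e_a|\Gamma|}\,W_a(\Gamma)\Big/\prod_IZ_a(I).
\end{split}
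\end{equation*}
The sum is over contours with support $\Gamma$ and exterior reference $a$, and $a(\gamma,I)$ is the reference of $I$. Summing over external contours and iterating gives
\begin{equation}\label{eq:polymer}
Z_a(\Lambda)=e^{-e_a|\Lambda|}\sum_{\{\Gamma_i\}}\prod_iK_a(\Gamma_i),
\end{equation}
where the supports are disjoint, nonadjacent, and satisfy $V(\Gamma_i)\subset\Lambda\setminus\partial\Lambda$. Let $Z_a'\le Z_a$ be the same expression with $K_a$ replaced by $K_a'=\min(K_a,e^{-\tau|\Gamma|/2})$.

We use the following case of the Koteck\'y-Preiss theorem~\cite{KP}. If $\tau$ exceeds an absolute constant, the logarithm of a sum as in Eq.~\eqref{eq:polymer}, with weights at most $e^{-\tau|\Gamma|/2}$, is an absolutely convergent sum over connected clusters of supports. The clusters of total size at least $r\ge1$ that contain a given block have total absolute weight at most $e^{-\tau r/4}$.

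A cluster that meets $\Lambda$ but is not allowed there contains or surrounds a block of $\partial\Lambda$. It follows that there are numbers $f_a$ with
\begin{equation}\label{eq:cluster}
\begin{split}
&\big|\ln Z_a'(\Lambda)+f_a|\Lambda|\big|\le|\partial\Lambda|,\\
&0\le e_a-f_a\le e^{-\tau/4}.
\end{split}
\end{equation}
Set $f=\min_af_a\le0$ and $\Delta_a=f_a-f$. Call $a$ \emph{stable} if $\Delta_a=0$. We claim that for all $a$ and $\Lambda$,
\begin{equation}\label{eq:upper}
Z_a(\Lambda)\le e^{-f|\Lambda|+|\partial\Lambda|}.
\end{equation}

Argue by induction on $|\Lambda|$. For a support allowed in $\Lambda$ we have $\sum_I|\partial I|\le8|\Gamma|$. The induction hypothesis and Eqs.~\eqref{eq:peierls} and \eqref{eq:cluster} give
\begin{equation*}
\begin{split}
W_a(\Gamma)&\le e^{-f|V(\Gamma)|-(\tau-8)|\Gamma|},\\
K_a(\Gamma)&\le e^{\Delta_a|V(\Gamma)|-(\tau-17)|\Gamma|}.
\end{split}
\end{equation*}
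Call $\Gamma$ \emph{small} if it fits in a square of side at most $1/\Delta_a$ blocks, and \emph{large} otherwise. A small support has $\Delta_a|V(\Gamma)|\le|\Gamma|$, so $K_a=K_a'$ for it and for all supports that it surrounds. If $\Delta_a=0$, every support is small and Eq.~\eqref{eq:upper} follows from Eq.~\eqref{eq:cluster}.

If $\Delta_a>0$, fix the large external supports $\Gamma_i$. The remaining region $\Lambda'=\Lambda\setminus\bigcup_iV(\Gamma_i)$ contributes at most $Z_a'(\Lambda')$, and $|\partial\Lambda'|\le|\partial\Lambda|+8\sum_i|\Gamma_i|$. Hence
\begin{equation}\label{eq:large}
\frac{Z_a(\Lambda)}{e^{-f|\Lambda|+|\partial\Lambda|}}\le\sum_{\{\Gamma_i\}}e^{-\Delta_a|\Lambda'|}\prod_ie^{-(\tau-16)|\Gamma_i|}.
\end{equation}
This sum is at most one, even with $\Delta_a$ halved in the exponent. To see this, scan $\Lambda$ lexicographically. The first block not yet assigned either belongs to $\Lambda'$, with weight $e^{-\Delta_a/2}$, or is the first block of a new $V(\Gamma_i)$. At most $C^r$ connected sets of $r$ blocks contain a given block, and a large support has $r>1/\Delta_a$. The second alternative thus has total weight at most
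\begin{equation*}
e^{-2\max(1,1/\Delta_a)}\le1-e^{-\Delta_a/2}.
\end{equation*}
The weights at every stage sum to at most one, which proves Eq.~\eqref{eq:upper}. The unused half of $\Delta_a$ shows in addition that the configurations with at least $p$ blocks of $\Lambda$ outside every $V(\Gamma)$ have total weight at most
\begin{equation}\label{eq:unstable}
e^{-f|\Lambda|+|\partial\Lambda|-\Delta_ap/2}.
\end{equation}

For stable $a$ we have $K_a=K_a'$ on all supports. The external supports under $\mu_{a,\Lambda}$ are distributed as in the gas~\eqref{eq:polymer}. Given these supports, the contents of the sets $V(\Gamma)$ are independent, with laws that do not depend on $\Lambda$. The cluster expansion therefore shows that, as $\Lambda$ exhausts the plane in any way, $\mu_{a,\Lambda}$ converges to a $B$-periodic Gibbs state $\mu_a$ with exponentially decaying connected correlations. A given block fails to be $a$-correct with probability at most
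\begin{equation}\label{eq:close}
\sum_{\Gamma:\,V(\Gamma)\ni0}e^{-\tau|\Gamma|/2}\le e^{-\tau/4}.
\end{equation}

\textbf{Step 4}. \emph{There are no other phases.} In this step $\beta$ is fixed, and implied constants may depend on it. Let $\mu$ be a periodic Gibbs state of $\mathcal E$. By ergodic decomposition we may assume that it is ergodic under a finite-index group of block translations.

Multiply the weight of every contour with $|\Gamma|\ge R$ by $e^{|\Gamma|}$. By Eq.~\eqref{eq:peierls}, Step~3 still applies. The weights $K_a(\Gamma)$ with $|\Gamma|<\sqrt R$ are unchanged, so $f$ changes by at most $\delta_R=2e^{-\tau\sqrt R/4}$. Let $n_R$ count the blocks of a large square $\Lambda$ that lie in bad components of size at least $R$, finite or not. For stable $a$, Eqs.~\eqref{eq:cluster} and \eqref{eq:upper} give
\begin{equation*}
\mu_{a,\Lambda}(e^{n_R})\le e^{\delta_R|\Lambda|+2|\partial\Lambda|}.
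\end{equation*}
Whether a block is counted is decided within distance $R+1$. Away from three boundary layers, the law of $\mu$ on $\Lambda$ is at most $e^{O(|\partial\Lambda|)}$ times that of $\mu_{a,\Lambda}$. By Jensen's inequality, the density of counted blocks under $\mu$ is at most $\delta_R$. By periodicity, each block is counted with probability $O(\delta_R)$.

Almost surely, then, all bad components are finite. A contour surrounding the origin contains a block $(r,0)$, with $r\ge0$ and $|\Gamma|\ge r$. Since $\sum_r\delta_r<\infty$, the Borel-Cantelli lemma shows that each block is surrounded by finitely many contours. The blocks outside every $V(\Gamma)$ thus form a nonempty \emph{sea}. A path between two sea blocks enters and leaves each external contour through the same exterior reference. The whole sea therefore has a single reference $a$. By ergodicity, $a$ is nonrandom and the sea has a density $\rho>0$.

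Obtain $\Lambda^*$ from the square $\Lambda$ by removing the sets $V(\Gamma)$ of the external contours for which $V(\Gamma)\not\subset\Lambda\setminus\partial\Lambda$. Condition on these contours and their contents. By the Gibbs property, the law on $\Lambda^*$ is $\mu_{a,\Lambda^*}$. As $\Lambda$ grows, $\Lambda^*$ exhausts the plane, and $|\Lambda\setminus\Lambda^*|/|\Lambda|\to0$ in probability. If $a$ is stable, it follows that $\mu=\mu_a$.

Suppose that $a$ is not stable. The set $\Lambda^*$ has no holes, so $Z_a(\Lambda^*)$ allows arbitrary tiles away from two boundary layers. All couplings are finite, so comparison with a stable reference on $\Lambda$ gives
\begin{equation*}
Z_a(\Lambda^*)\ge e^{-f|\Lambda|-O(|\Lambda\setminus\Lambda^*|+|\partial\Lambda|)}.
\end{equation*}
By Eq.~\eqref{eq:unstable}, the probability that the sea occupies at least $\rho|\Lambda|/2$ blocks of $\Lambda$ tends to zero. This contradicts the ergodic theorem. The phases of $\mathcal E$ are therefore exactly the mutually singular states $\mu_a$ with $a$ stable.

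Each $\mu_a$ is the marginal of exactly one Gibbs state of $\mathcal H$. For existence, fix the skeleton to $a$ outside a square, put free boundary conditions on the inputs of a larger square, and take a limit point, using Step~1. For uniqueness, join neighboring sites when the input between them is not released. A cluster of joined sites that meets the sea is a single cell of $a$, and any other cluster lies in one $V(\Gamma)$. All clusters are finite, so the conditional law of the inputs is a uniquely determined product over clusters. The resulting state inherits the periodicity and the decay of correlations of $\mu_a$.

Finally, lattice translations permute the phases. By Eq.~\eqref{eq:close}, a translate of $\mu_a$ can only be the phase of the translated reference. Stability thus depends only on the level $m$. A stable level contributes exactly $4^m$ phases, each with period lattice $(2^m\mathbb Z)^2$.

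\textbf{Step 5}. \emph{Locating the transitions.} By Eq.~\eqref{eq:cluster}, a stable reference has $e_a\le e^{-\tau/4}=e^{-\beta\epsilon/2}$. Also
\begin{equation*}
g_m-g_{m+1}=\tfrac34\lambda\,4^{-m}\big(\xi-\tfrac43\,2^m\big).
\end{equation*}
Since $2^m\le B$, comparison with levels $m\pm1$ shows that a stable level satisfies
\begin{equation}\label{eq:window}
\tfrac23\,2^m-O(e^{-\beta\epsilon/2})\le\xi\le\tfrac43\,2^m+O(e^{-\beta\epsilon/2}).
\end{equation}
Some level is always stable. So $m$ is the only stable level when $\xi=2^m$, which happens for every large $m$ because $\xi$ is continuous and unbounded in $\beta$.

Given the skeleton, the summation of Step~1 shows that an input requirement is violated with probability at most $qe^{-\beta J}$. With Eq.~\eqref{eq:close}, the mean of $\mathcal H$ per site in a phase of level $m$ is
\begin{equation}\label{eq:energy}
\epsilon\,4^{-m}+O(e^{-\beta\epsilon/2}).
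\end{equation}
The error is negligible, since $2^m=O(\beta)$. The logarithm of the partition function per site is convex in $\beta$. Its one-sided derivatives are minus the largest and smallest energy densities of translation-invariant Gibbs states~\cite[Ch.~16]{Georgii}. Hence, if level $m$ is stable at $\beta$ and level $m'$ at $\beta'>\beta$, then $m'\ge m$.

Let $\beta_n=1/T_n$ be the supremum of the $\beta$ at which level $n$ is stable. By monotonicity, $n$ is the only stable level on $(\beta_{n-1},\beta_n)$, and this interval is nonempty by Eq.~\eqref{eq:window}. This proves (a). Applying Eq.~\eqref{eq:window} on both sides of $\beta_n$ gives $\xi=\frac432^n+O(e^{-\beta_n\epsilon/2})$ there, which yields Eq.~\eqref{eq:Tn}.

At $\beta_n$ only levels $n$ and $n+1$ can be stable. The one-sided derivatives there are the limits of the derivatives from the two sides, given by Eq.~\eqref{eq:energy} with $m=n$ and $m=n+1$. Both are attained by Gibbs states, so both levels are stable. Their difference is the latent heat in (b). $\square$

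For the masked adder the two theorems apply together. The system releases latent heat infinitely many times on its way to a perfectly ordered ground state, while every spin correlation of order at most $k$ keeps its infinite-temperature value. As in Ref.~\cite{WL}, it is the spins that look amorphous; a probe coupled to the skeleton marks would see Bragg peaks. We have not classified nonperiodic Gibbs states, and the proof of Theorem~2 uses the two energy scales $J$ and $\epsilon$. Whether a cascade also occurs with a single mismatch energy, as the simulations of Ref.~\cite{WL} suggest, is not settled here.

\end{document}
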